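\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Configuration maps with optimal Falconer threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Falconer threshold of almost every $k$-point configuration map, in the sense of prevalence. For almost every $C^1$ map $\Phi:[0,1]^{d_1}\times\dots\times[0,1]^{d_k}\to\R^p$, $k\ge2$, the inequality
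\[
\dim_H\Phi(A_1\times\dots\times A_k)\ge\min\{p,\ \dim_HA_1+\dots+\dim_HA_k\}
\]
holds simultaneously for all Borel sets $A_i$ of positive dimension, and the image has positive Lebesgue measure as soon as the sum exceeds $p$. No Lipschitz map does better. For sets of equal dimension the same is true in $C^r$ for every $r<k$. In particular, almost every such function of $k$ real variables has threshold exactly $1/k$, while Fourier integral operator methods give at best $\frac12+\frac1{2k}$.

We also construct explicit polynomials in $k$ variables with threshold at most $14/k$. In the other direction, we show that $x(x+y)$, which is not an Elekes--R\'onyai special form, can have null image when the two dimensions add up to any number below $8/7$.

\smallskip
\noindent\textbf{Keywords.} Elekes--R\'onyai theorem, Falconer-type problems, Hausdorff dimension, prevalence.

\noindent\textbf{MSC.} primary: 28A75, 28A80; secondary: 28C20, 42B10, 52C10.
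\end{abstract}

\maketitle

\section{Introduction}

This article asks how small the dimensional threshold in a Falconer-type theorem can be. A Lipschitz map cannot increase dimension. So if the image of $A_1\times\dots\times A_k$ in $\R^p$ is always to have positive measure, the dimensions of the $A_i$ must add up to at least $p$. We prove that for almost every differentiable map this is the only restriction. We begin with functions of real variables and then turn to general configuration maps.

\subsection{Dimension expansion and Elekes--R\'onyai type theorems}

Write $\Delta_f(A_1,\dots,A_k)=f(A_1\times\dots\times A_k)$. Elekes and R\'onyai \cite{ER} showed that a real bivariate polynomial takes superlinearly many values on $n\times n$ grids, unless it is additive or multiplicative in suitable coordinates. Solymosi and Zahl \cite{SZ} obtained the lower bound $n^{3/2}$. Elekes conjectured $n^{2-\e}$, and this was recently disproved by Pohoata \cite{Poh}.

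For Hausdorff dimension, Raz and Zahl \cite{RZ} proved that a bivariate analytic function expands dimension unless it is a \emph{special form}, that is, locally equal to $g(h_1(x_1)+h_2(x_2))$. Explicit thresholds for general analytic functions were found by M.-Q. Pham, who extended work of Koh, T. Pham and Shen \cite{KPS} on quadratic polynomials.

\begin{theorem}[Pham \cite{Pham}]\label{thm:pham}
Let $k\in\{2,3\}$, and let $f$ be real analytic near $[0,1]^k$, depend on every variable, and not be locally of the form $g(\sum_i h_i(x_i))$. Let $A_i\subset[0,1]$ be Borel sets of positive dimension. Then $\cL^1(\Delta_f(A_1,\dots,A_k))>0$ if $\sum_i\dim_HA_i>5/3$ when $k=2$, and if $\sum_i\dim_HA_i>2$ when $k=3$.
\end{theorem}

The same paper asks whether $5/3$ is sharp and raises the problem of more variables. For sets of a common dimension $\alpha$, Li, Pham, Pham and Shen \cite{LPPS} lowered the bivariate threshold to $\alpha>3/4$. They also proved $\dim_H\Delta_f\ge4\alpha/3$ for $\alpha\le2/3$, which Demeter and O'Regan \cite{DO} had obtained for $x(x+y)$. In $k\ge3$ variables, a curvature condition gives the threshold $\frac12+\frac1{2k}$ \cite{Pham,LPPS}.

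The best conceivable bounds are $\dim_H\Delta_f\ge\min\{k\alpha,1\}$ and the threshold $1/k$. To our knowledge, no differentiable function was known to attain them. We show that almost every function does, in the following sense.

\begin{definition}[Hunt, Sauer and Yorke \cite{HSY}]
A Borel subset $\mathcal S$ of a Banach space $V$ is \emph{prevalent} if there is a compactly supported probability measure $\mathbb P$ on $V$ such that $\mathbb P(\mathcal S-v)=1$ for every $v\in V$. A property holds for \emph{almost every} element of $V$ if it holds on a prevalent set.
\end{definition}

For noninteger $r$, we write $C^r$ for the H\"older space $C^{\lfloor r\rfloor,\,r-\lfloor r\rfloor}$.

\begin{theorem}\label{thm:scalar}
Let $k\ge2$ and $1\le r<k$. Almost every $f\in C^r([0,1]^k)$ has the following property. For every $\alpha\in(0,1]$ and all Borel sets $A_1,\dots,A_k\subset[0,1]$ of Hausdorff dimension at least $\alpha$:
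\begin{itemize}
\item[(i)] $\dim_H\Delta_f(A_1,\dots,A_k)\ge\min\{k\alpha,1\}$;
\item[(ii)] if $\alpha>1/k$, then $\cL^1(\Delta_f(A_1,\dots,A_k))>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The order of the quantifiers is the point. If the sets are fixed first, the conclusion is a form of Marstrand's projection theorem; see \cite{PS,SY,HK}. Here the function is fixed first and the sets may depend on it, as in the Elekes--R\'onyai problem. Such a statement needs the product structure, since a $C^1$ function of $k$ variables is constant on some hypersurface.
\end{remark}

Among polynomials, the threshold $1/k$ can be reached up to an absolute constant.

\begin{theorem}\label{thm:poly}
For every $k\ge3$ there is an explicit polynomial $P$ in $k$ variables such that $\cL^1(\Delta_P(A_1,\dots,A_k))>0$ for all Borel sets $A_i\subset\R$ with $\dim_HA_i>14/k$.
\end{theorem}

On the other hand, excluding special forms does not guarantee optimal expansion.

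\begin{theorem}\label{thm:example}
Let $f(x,y)=x(x+y)$ and $0<\beta<1/3$. There are compact sets $A,B\subset[1,2]$ such that
\[
\dim_HA\ge\beta,\qquad \dim_HB\ge3\beta,\qquad \dim_H\Delta_f(A,B)\le\tfrac72\beta .
\]
Consequently, the number $5/3$ in Theorem \ref{thm:pham} cannot be replaced by any number below $8/7$.
\end{theorem}

\subsection{$k$-point configuration sets}

Let $X_i=[0,1]^{d_i}$, $D=\sum_{i=1}^kd_i$ and $X=X_1\times\dots\times X_k=[0,1]^D$. Given $\Phi:X\to\R^p$ and $A_i\subset X_i$, the \emph{$\Phi$-configuration set} \cite{GGIP} is
\[
\Delta_\Phi(A_1,\dots,A_k)=\Phi(A_1\times\dots\times A_k).
\]
Let $s_0(\Phi)$ be the infimum of the numbers $s$ such that $\cL^p(\Delta_\Phi(A_1,\dots,A_k))>0$ for all Borel sets of positive dimension with $\sum_i\dim_HA_i>s$.

The model case is the distance problem of Falconer \cite{Fal}. There a single set in $\R^d$ needs dimension $d/2$, and the sufficiency of dimension greater than $d/2$ was recently proved in \cite{OAI}. For general $\Phi$, bounds on $s_0(\Phi)$ come from Fourier integral operators \cite{EIT,GIT,Pham}. The bounds in \cite{Pham} are never smaller than $(D+p)/2$, so they grow with the number of variables and with the ambient dimensions. Our main result has no such dependence.

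\begin{theorem}\label{thm:main}
Let $k\ge2$, $p\ge1$ and $r\ge1$. Almost every $\Phi\in C^r(X,\R^p)$ has the following property. Let $\alpha_1,\dots,\alpha_k\ge0$ satisfy
\begin{equation}\label{eq:balance}
r\max_i\alpha_i<\alpha_1+\dots+\alpha_k,
\end{equation}
and let $A_i\subset X_i$ be nonempty Borel sets with $\dim_HA_i\ge\alpha_i$. Then:
\begin{itemize}
\item[(i)] $\dim_H\Delta_\Phi(A_1,\dots,A_k)\ge\min\{p,\ \alpha_1+\dots+\alpha_k\}$;
\item[(ii)] if $\alpha_1+\dots+\alpha_k>p$, then $\cL^p(\Delta_\Phi(A_1,\dots,A_k))>0$.
\end{itemize}
\end{theorem}

For $r=1$, condition \eqref{eq:balance} says only that at least two of the $\alpha_i$ are positive. For equal $\alpha_i>0$, it says that $r<k$. This gives Theorem \ref{thm:scalar} and the following corollary.

\begin{corollary}\label{cor:threshold}
Let $k\ge2$ and $p<D$.
\begin{itemize}
\item[(i)] Almost every $\Phi\in C^1(X,\R^p)$ has $s_0(\Phi)=p$.
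\item[(ii)] Let $d_1=\dots=d_k=d$ and $1\le r<k$. For almost every $\Phi\in C^r(X,\R^p)$, every Borel set $A\subset[0,1]^d$ with $\dim_HA>p/k$ satisfies $\cL^p(\Delta_\Phi(A,\dots,A))>0$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] These results are sharp. If $\Phi$ is Lipschitz and all but at most one of the $A_i$ have equal Hausdorff and packing dimension, then $\dim_H\Delta_\Phi\le\sum_i\dim_HA_i$, by the product inequalities in \cite[Chapter 8]{Mat}. For such sets and $\alpha_i=\dim_HA_i$, Theorem \ref{thm:main}(i) is an equality. Self-similar sets thus show that no Lipschitz map has a lower threshold than those in Corollary \ref{cor:threshold}.
\item[(ii)] Prevalent sets are dense. So for $r<2$ and any $d$, each smooth two-point function on $[0,1]^d\times[0,1]^d$ is a $C^r$-limit of functions for which $\dim_HA>1/2$ suffices.
\item[(iii)] Theorem \ref{thm:measures} below is the corresponding statement for measures. It covers all products of Frostman measures with given exponents.
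\end{itemize}
\end{remark}

We now describe the proof of Theorem \ref{thm:main}, for equal dimensions $\alpha$. We add to a given map a random series whose $n$th layer consists of independent bumps of width $2^{-n}$ and height $2^{-mn}$, with $m$ slightly larger than $r$. At resolution $\delta$, a Frostman measure reduces to about $\delta^{-\alpha}$ points. A product of $k$ such measures meets about $\delta^{-k\alpha/m}$ cubes on which the map is independently shifted by $\delta$. If $m<k$, the random parameters outnumber the points, so a union bound over all sets is possible.

This count does not finish the proof. For $m>1$, the layer in question merely translates the image of each small cube, and the image of such a cube may still be concentrated. Coarser layers do act inside these cubes, but they have too few parameters for a union bound over the whole set. We therefore \emph{sample} the set: one small cube per bump is enough to estimate the average behavior of all small cubes. This lowers the cost of the union bound and allows an iteration. Each step multiplies the number of untreated scales by roughly $(m-1)/(k-1)<1$.

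Several ingredients have antecedents. The union bound is the one by which random functions are shown to be extractors for independent sources \cite{CG}. Dimension formulas valid for all sets at once go back to Kaufman's theorem on Brownian motion \cite{Kau}. Dividing a configuration measure into a part that is small in $L^1$ and a part controlled in $L^2$ is familiar from \cite{GIOW}, as are multiscale arguments from \cite{KS}. The reuse of one parameter in the proof of Theorem \ref{thm:poly} imitates the reuse of seeds in extractor constructions such as \cite{Rao}.

Section \ref{sec:background} collects the tools we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:example} in Section \ref{sec:bivariate}, and Theorem \ref{thm:poly} in Section \ref{sec:poly}. Section \ref{sec:final} states what remains open.

\subsection*{Notation}
On $\R^D$, $|\cdot|$ is the maximum norm. We write $\cD_j(X_i)$ for the partition of $X_i$ into dyadic cubes of side $2^{-j}$. These cubes are half-open, except that they contain their faces lying in $\partial X_i$. Put $\cD_j=\cD_j(X)$. The \emph{corner} of a cube is its vertex with the smallest coordinates. The total mass of a measure $\sigma$ is $\|\sigma\|$, and $\sigma|_R$ is its unnormalized restriction to $R$. We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on the scale parameters.

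\section{Background on probability and geometric measure theory}\label{sec:background}

\subsection{Prevalence and concentration}

Prevalent sets are dense, and countable intersections of prevalent sets are prevalent \cite{HSY}. We also use the bounded differences inequality.

\begin{theorem}[McDiarmid \cite{McD}]\label{thm:mcd}
Let $Z$ be a measurable function of finitely many independent random variables $\omega_z$. Suppose that changing $\omega_z$ alone changes $Z$ by at most $c_z$. Then, for all $t>0$,
\[
\mathbb P\Big(Z>\E Z+\big(t\textstyle\sum_zc_z^2\big)^{1/2}\Big)\le e^{-2t}.
\]
\end{theorem}

\subsection{Dimensions of sets and measures}

A probability measure $\mu_i$ on $X_i$ is \emph{$\alpha_i$-Frostman} if there is a constant $C_0$ with $\mu_i(I)\le C_02^{-\alpha_ij}$ for all $j\ge0$ and $I\in\cD_j(X_i)$. By Frostman's lemma \cite[Chapter 8]{Mat}, a Borel set of dimension greater than $\alpha_i$ contains a compact set carrying such a measure. For $\alpha_i=0$, a point mass will do.

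Fix a real even Schwartz function $\varphi$ on $\R^p$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and vanishes outside $\{|\xi|\le2\}$. Put
\[
\varphi_N=2^{pN}\varphi(2^N\cdot),\qquad \psi_N=\varphi_N-\varphi_{N-1}.
\]
Then $\widehat{\psi_N}$ is supported in $\{2^{N-1}\le|\xi|\le2^{N+1}\}$, and
\begin{equation}\label{eq:psi}
\|\psi_N\|_1\lesssim1,\qquad \|\psi_N\|_2^2\lesssim2^{pN},\qquad \|\psi_N(\cdot-a)-\psi_N(\cdot-b)\|_1\lesssim2^N|a-b|.
\end{equation}

For $\Lambda>0$ and $F\in L^1(\R^p)$, define
\[
K_\Lambda(F)=\inf\big\{\|f\|_1+\Lambda^{-1}\|g\|_2^2:\ F=f+g\big\}.
\]
This functional is convex and translation invariant, and it vanishes only at $F=0$. It also satisfies
\begin{equation}\label{eq:K}
K_\Lambda(F)\le\Lambda^{-1}\|F\|_2^2,\qquad |K_\Lambda(F)-K_\Lambda(F')|\le\|F-F'\|_1 .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\nu$ be a Borel probability measure on $\R^p$, and let $u,\e>0$. Suppose that
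\[
K_{2^{(p-u)N}}(\nu*\psi_N)\lesssim2^{-\e N}\qquad\text{for all }N\ge1.
\]
Then $\nu(E)=0$ for every Borel set $E$ with $\dim_HE<\min\{p,u\}$. If $u>p$, then $\nu$ is absolutely continuous.
\end{lemma}

\begin{proof}
Write $\nu*\psi_j=f_j+g_j$, with $\|f_j\|_1\lesssim2^{-\e j}$ and $\|g_j\|_2^2\lesssim2^{(p-u)j}$. If $u>p$, then $\sum f_j$ converges in $L^1$ and $\sum g_j$ converges in $L^2$. Hence $\nu=\nu*\varphi_0+\sum f_j+\sum g_j$ is a function.

Now let $0<t<\min\{p,u\}$, and let $E_N$ be a union of at most $2^{tN}$ dyadic cubes of side $2^{-N}$, with corners $y_Q$. Choose a Schwartz function $\rho\ge0$ such that $\rho\ge1$ on $[0,1]^p$ and $\widehat\rho$ is supported in $\{|\xi|\le1\}$. The function $h=\sum_Q\rho(2^N(\cdot-y_Q))$ majorizes $1_{E_N}$ and satisfies
\[
h=h*\varphi_N,\qquad\|h\|_\infty\lesssim1,\qquad\|h\|_1+\|h\|_2^2\lesssim2^{(t-p)N}.
\]
With $N_1=\lfloor(p-t)N/(2p)\rfloor$, we obtain
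\begin{align*}
\nu(E_N)\le\int h\,(\nu*\varphi_N)
&\le\|h\|_1\|\varphi_{N_1}\|_\infty+\sum_{N_1<j\le N}\big(\|h\|_\infty\|f_j\|_1+\|h\|_2\|g_j\|_2\big)\\
&\lesssim2^{(t-p)N/2}+2^{-\e N_1}+N2^{(t-\min\{p,u\})N/2}.
\end{align*}
The right side is summable in $N$. If $\dim_HE<t$, then for every $N_0$ the set $E$ is covered by a union $\bigcup_{N\ge N_0}E_N$ of sets of this kind. Hence $\nu(E)=0$.
\end{proof}

The next result is needed only in Section \ref{sec:poly}.

\begin{theorem}[Ren and Wang {\cite[Theorem 1.2]{RW}}]\label{thm:RW}
Let $E\subset\R^2$ be a Borel set, let $\pi_\theta(x,y)=x+\theta y$, and let $0\le u\le\min\{\dim_HE,1\}$. Then
\[
\dim_H\{\theta\in\R:\dim_H\pi_\theta(E)<u\}\le\max\{2u-\dim_HE,0\}.
\]
\end{theorem}

\section{$k$-point $\Phi$-configuration sets}\label{sec:main}

Throughout this section we fix exponents $0\le\alpha_i\le d_i$, not all zero, and a real number $m$ such that
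\[
1<m<\frac{s}{\alpha_*},\qquad\text{where }s=\sum_i\alpha_i\text{ and }\alpha_*=\max_i\alpha_i .
\]

\subsection{The random perturbation}

Let $\chi$ be a smooth function supported in $(-2,2)^D$ and equal to $1$ on $[-1,1]^D$. Put $\chi_0=\chi$ and $\chi_l(u)=u_l\chi(u)$ for $1\le l\le D$. Let $\omega_{n,z,l}$ be independent random vectors in $\R^p$, all having the same smooth, compactly supported density. Define
\[
G=\sum_{n\ge0}G_n,\qquad G_n(x)=2^{-mn}\sum_{z\in\{0,\dots,2^n\}^D}\ \sum_{l=0}^D\omega_{n,z,l}\,\chi_l(2^nx-z).
\]
The bumps in one layer have bounded overlap. Thus, for every realization and every $r\ge0$,
\begin{equation}\label{eq:smooth}
\|G_n\|_{C^r}\lesssim2^{(r-m)n}.
\end{equation}
In particular, $G$ is Lipschitz and belongs to $C^r$ for all $r<m$.

\begin{theorem}\label{thm:measures}
Let $\Phi_0:X\to\R^p$ be Lipschitz. Almost surely, $\Phi=\Phi_0+G$ has the following property. For all $\alpha_i$-Frostman measures $\mu_i$ on $X_i$, the measure $\nu=\Phi_*(\mu_1\times\dots\times\mu_k)$ vanishes on Borel sets of dimension less than $\min\{p,s\}$. If $s>p$, then $\nu$ is absolutely continuous.
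\end{theorem}

We first record how a single layer separates two points.

\begin{lemma}\label{lem:char}
For all $x,x'\in X$, $\xi\in\R^p$ and $L\ge1$,
\[
\big|\E\,e^{-2\pi i\xi\cdot(G_n(x)-G_n(x'))}\big|\lesssim_L\big(1+|\xi|\,2^{-mn}\min\{1,2^n|x-x'|\}\big)^{-L}.
\]
\end{lemma}

\begin{proof}
Choose $z$ so that $u=2^nx-z$ satisfies $|u|\le1$. Put $u'=2^nx'-z$ and $b=\max_l|\chi_l(u)-\chi_l(u')|$. Then $|1-\chi(u')|\le b$, and for $l\ge1$,
\[
\chi(u')(u_l-u_l')=\chi_l(u)-\chi_l(u')-(1-\chi(u'))u_l .
\]
Hence $(1-b)|u-u'|\le2b$, which gives $b\ge\frac14\min\{1,|u-u'|\}$. So one of the vectors $\omega_{n,z,l}$ occurs in $G_n(x)-G_n(x')$ with a coefficient of size at least $\frac142^{-mn}\min\{1,2^n|x-x'|\}$. Its characteristic function decays rapidly. By independence, the other vectors contribute a factor of modulus at most one.
\end{proof}

\subsection{Reduction to finitely many measures}

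Fix a large integer $N$. For a Borel map $\Phi$ and a finite measure $\sigma$ on $X$, put
\[
T_\Phi\sigma=(\Phi_*\sigma)*\psi_N=\int\psi_N(\cdot-\Phi(x))\,d\sigma(x).
\]
For $0\le e\le N$, define
\[
\cK_e(\Phi,\mu;\Lambda)=\sum_{R\in\cD_e}K_\Lambda\big(T_\Phi(\mu|_R)\big).
\]
Our aim is to bound $\cK_0(\Phi,\mu;\Lambda)=K_\Lambda(T_\Phi\mu)$.

\begin{definition}
Let $M_i=\lceil2^{\alpha_iN}\rceil$. A measure $\mu=\mu_1\times\dots\times\mu_k$ is \emph{$N$-admissible} if each $\mu_i$ is the average of $M_i$ point masses, repetitions allowed, such that:
\begin{itemize}
\item[(a)] the points are corners of cubes of $\cD_{2N}(X_i)$;
\item[(b)] for $0\le j\le N$, each cube of $\cD_j(X_i)$ contains at most $N2^{\alpha_i(N-j)}$ of the points.
\end{itemize}
\end{definition}

Condition (b) implies
\begin{equation}\label{eq:adm}
\mu_i(I)\le N2^{-\alpha_ij},\qquad I\in\cD_j(X_i),\quad0\le j\le N.
\end{equation}

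\begin{lemma}\label{lem:discretize}
Let $\Phi$ be Lipschitz, and let $\mu$ be a product of $\alpha_i$-Frostman measures $\mu_i$. For all large $N$ and all $\Lambda>0$,
\[
K_\Lambda(T_\Phi\mu)\le\max_{\mu'\ N\text{-admissible}}K_\Lambda(T_\Phi\mu')+O\big(\operatorname{Lip}(\Phi)2^{-N}\big).
\]
\end{lemma}

\begin{proof}
Move the mass of each cube of $\cD_{2N}(X_i)$ to its corner. By \eqref{eq:psi} and \eqref{eq:K}, this produces the stated error. It does not change the mass of any larger dyadic cube.

Order the cubes of $\cD_{2N}(X_i)$ so that the subcubes of every dyadic cube are consecutive. Partition $[0,1)$, in this order, into intervals whose lengths are the masses of the cubes. Let $x_i(t)$ be the corner of the cube whose interval contains $t$. For $v\in[0,1)$, let $\mu_i^v$ be the average of the point masses at $x_i((l+v)/M_i)$, $0\le l<M_i$. Then $\mu_i=\int_0^1\mu_i^v\,dv$.

A cube $I\in\cD_j(X_i)$ with $j\le N$ corresponds to an interval of length $\mu_i(I)$. It therefore contains at most
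\[
M_i\mu_i(I)+1\le(2C_0+1)2^{\alpha_i(N-j)}
\]
of these points. Thus, for large $N$, the measure $\mu$ is a convex combination of $N$-admissible measures. The lemma follows from the convexity of $K_\Lambda$.
\end{proof}

\subsection{The effect of one layer}

In the next two lemmas, $\Psi:X\to\R^p$ is a fixed Borel map and only $G_n$ is random. The implied constants do not depend on $\Psi$, $\mu$ or $\Lambda$. The first lemma says that the images of sufficiently small cubes are translated by $G_n$, and become almost orthogonal on average.

\begin{lemma}\label{lem:orth}
Let $0<\eta<1$ and $mn\le(1-\eta)N$. Put $e'=\lceil(1+\eta)N-(m-1)n\rceil$, and suppose that $0\le e\le e'\le N$. Then, for every probability measure $\mu$ on $X$ and every $\Lambda>0$:
\begin{itemize}
\item[(i)] $|\cK_{e'}(\Psi+G_n,\mu;\Lambda)-\cK_{e'}(\Psi,\mu;\Lambda)|\lesssim2^{-\eta N}$ for every realization of $G_n$;
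\item[(ii)] $\E\,\cK_e(\Psi+G_n,\mu;2^{2D\eta N}\Lambda)\lesssim_\eta\cK_{e'}(\Psi,\mu;\Lambda)+2^{-\eta N}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Q\in\cD_{e'}$ with corner $x_Q$, put $F_Q=T_\Psi(\mu|_Q)$ and $\tau_Q=G_n(x_Q)$. By \eqref{eq:smooth}, on $Q$ we have
\[
|G_n-\tau_Q|\lesssim2^{-(m-1)n-e'}\le2^{-(1+\eta)N}.
\]
Hence, by \eqref{eq:psi},
\begin{equation}\label{eq:translate}
\|T_{\Psi+G_n}(\mu|_Q)-F_Q(\cdot-\tau_Q)\|_1\lesssim2^{-\eta N}\mu(Q).
\end{equation}
Part (i) follows from \eqref{eq:K} and the translation invariance of $K_\Lambda$.

For (ii), choose a decomposition $F_Q=f_Q+g_Q$ with
\begin{equation}\label{eq:split}
\|f_Q\|_1+\Lambda^{-1}\|g_Q\|_2^2\lesssim K_\Lambda(F_Q).
\end{equation}
Convolution with $\varphi_{N+1}-\varphi_{N-2}$ fixes $F_Q$ and is uniformly bounded on $L^1$ and $L^2$. We may therefore assume that $\widehat{g_Q}$ vanishes for $|\xi|<2^{N-2}$. Note that $f_Q$ and $g_Q$ are not random.

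Suppose that $|x_Q-x_{Q'}|\ge2^{2\eta N-e'}$. By the choice of $e'$ and the bound on $mn$,
\[
2^{-mn}\min\{1,2^n|x_Q-x_{Q'}|\}\ge\tfrac122^{-(1-\eta)N}.
\]
Plancherel's theorem and Lemma \ref{lem:char}, with $L\ge D/\eta$, then give
\[
\big|\E\langle g_Q(\cdot-\tau_Q),g_{Q'}(\cdot-\tau_{Q'})\rangle\big|\lesssim_\eta2^{-DN}\|g_Q\|_2\|g_{Q'}\|_2 .
\]
There are at most $2^{DN}$ cubes $Q'$ altogether. For each $Q$, only $O(2^{2D\eta N})$ of them are closer to $Q$ than the distance above, and for those we use the Cauchy--Schwarz inequality. Therefore, for every $R\in\cD_e$,
\begin{equation}\label{eq:almostorth}
\E\Big\|\sum_{Q\subset R}g_Q(\cdot-\tau_Q)\Big\|_2^2\lesssim_\eta2^{2D\eta N}\sum_{Q\subset R}\|g_Q\|_2^2 .
\end{equation}

Now decompose $T_{\Psi+G_n}(\mu|_R)$, taking the sum in \eqref{eq:almostorth} as its $L^2$ part. By \eqref{eq:translate}, the remainder has $L^1$ norm at most $\sum_{Q\subset R}\|f_Q\|_1+O(2^{-\eta N}\mu(R))$. Summing over $R$ and using \eqref{eq:split} proves (ii).
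\end{proof}

The second lemma passes from the expectation to a bound that holds for all admissible measures at once.

\begin{lemma}\label{lem:conc}
Let $0\le e,n\le N$, $\Lambda>0$ and $\kappa>0$, and suppose that
\begin{equation}\label{eq:enough}
\kappa n\ge\min\{N,\ n+N-e\}.
\end{equation}
With probability at least $1-2^{-N}$, every $N$-admissible $\mu$ satisfies
\[
\cK_e(\Psi+G_n,\mu;\Lambda)\le\E\,\cK_e(\Psi+G_n,\mu;\Lambda)+O\big(N^{1+k/2}\,2^{-(s-\kappa\alpha_*)n/2}\big).
\]
\end{lemma}

\begin{proof}
Let $L_i=\lceil2^{\alpha_in}\rceil$. A \emph{sample} is an array of nonzero measures
\[
S=(\sigma_{i,l}:1\le i\le k,\ 1\le l\le L_i),\qquad\sigma_{i,l}=\mu_i|_{I_{i,l}},
\]
obtained from some $N$-admissible $\mu$ and some cubes $I_{i,l}\in\cD_e(X_i)$. The sample records only these restrictions, and not $\mu$ itself. For $\mathbf l=(l_1,\dots,l_k)$, put $\sigma_{\mathbf l}=\sigma_{1,l_1}\times\dots\times\sigma_{k,l_k}$. Define
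\[
Z_S=\frac1{L_1\cdots L_k}\sum_{\mathbf l}\frac{K_\Lambda(T_{\Psi+G_n}\sigma_{\mathbf l})}{\|\sigma_{\mathbf l}\|},
\qquad
\mu_{S,i}=\frac1{L_i}\sum_{l=1}^{L_i}\frac{\sigma_{i,l}}{\|\sigma_{i,l}\|},
\]
and set $\mu_S=\mu_{S,1}\times\dots\times\mu_{S,k}$.

\emph{Step 1: counting the samples.} Each $\sigma_{i,l}$ consists of at most $N2^{\alpha_i(N-e)}$ atoms of mass $1/M_i$, chosen from a grid of $2^{2Nd_i}$ points. The logarithm of the number of samples is thus $O(N^22^{\alpha_*(n+N-e)})$. A sample is also determined by $\mu$ and the cubes $I_{i,l}$, which gives the alternative bound
\[
O\Big(N\sum_i(M_i+L_i)\Big)=O(N2^{\alpha_*N}).
\]
By \eqref{eq:enough}, there are at most $e^t$ samples, where $t=CN^22^{\kappa\alpha_*n}$ and $C\ge1$ is a constant.

\emph{Step 2: concentration for each sample.} Changing $\omega_z=(\omega_{n,z,l})_{l=0}^D$ affects $G_n$ only on $U_z=2^{-n}(z+(-2,2)^D)$. It changes $T_{\Psi+G_n}\sigma_{\mathbf l}$ by at most $2\|\psi_N\|_1\sigma_{\mathbf l}(U_z)$ in $L^1$. By \eqref{eq:K}, it changes $Z_S$ by $O(\mu_S(U_z))$. Moreover,
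\[
\sum_z\mu_S(U_z)^2\lesssim V_S:=\sum_{Q\in\cD_n}\mu_S(Q)^2=\prod_{i=1}^k\ \sum_{I\in\cD_n(X_i)}\mu_{S,i}(I)^2 .
\]
Apply Theorem \ref{thm:mcd} and take a union bound. With probability at least $1-e^{-t}\ge1-2^{-N}$,
\begin{equation}\label{eq:allsamples}
Z_S\le\E Z_S+O\big((tV_S)^{1/2}\big)\qquad\text{for every sample }S.
\end{equation}

\emph{Step 3: averaging over the samples.} Fix a realization of $G_n$ for which \eqref{eq:allsamples} holds, and let $\mu$ be any $N$-admissible measure. Draw the cubes $I_{i,l}$ independently, choosing $I$ with probability $\mu_i(I)$. Denote the average over this choice by $\E_S$.

For each $\mathbf l$ and each $R\in\cD_e$, we have $\sigma_{\mathbf l}=\mu|_R$ with probability $\mu(R)$. Consequently, for every realization of $G_n$,
\[
\E_SZ_S=\cK_e(\Psi+G_n,\mu;\Lambda).
\]
The probability measures $\sigma_{i,l}/\|\sigma_{i,l}\|$ are independent and have mean $\mu_i$. Separating the diagonal terms and using \eqref{eq:adm}, we find
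\[
\E_S\sum_{I\in\cD_n(X_i)}\mu_{S,i}(I)^2\le\sum_{I\in\cD_n(X_i)}\mu_i(I)^2+\frac1{L_i}\le(N+1)2^{-\alpha_in}.
\]
By independence in $i$, it follows that $\E_SV_S\lesssim N^k2^{-sn}$. Applying $\E_S$ to \eqref{eq:allsamples} and using Jensen's inequality completes the proof.
\end{proof}

\subsection{Iteration and proof of the main theorem}

\begin{proposition}\label{prop:single}
For every $\zeta>0$ there is $\e>0$ such that the following holds. Let $\Phi_0$ be Lipschitz and $\Phi=\Phi_0+G$. Almost surely, for all sufficiently large $N$,
\begin{equation}\label{eq:single}
K_{2^{(p-s+\zeta)N}}(T_\Phi\mu)\le2^{-\e N}\qquad\text{for every $N$-admissible }\mu.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\kappa$ with $m<\kappa<s/\alpha_*$, and put $\theta=(m-1)/(\kappa-1)\in(0,1)$. Choose an integer $J\ge1$ with $s\theta^{J-1}\le\zeta/4$, and then choose
\[
0<\eta<\min\Big\{1-\frac m\kappa,\ \frac{(m-1)\theta^{J-1}}\kappa,\ \frac\zeta{8DJ}\Big\}.
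\]
Set $e_0=0$ and, for $0\le j<J$,
\[
n_j=\lceil\theta^jN/\kappa\rceil,\qquad e_{j+1}=\lceil(1+\eta)N-(m-1)n_j\rceil .
\]
For $0\le j\le J$, put $\Lambda_j=2^{(p-s+\zeta-2Dj\eta)N}$.

Let $N$ be large. Then $\eta N\le(m-1)n_j$ and $mn_j\le(1-\eta)N$. Hence $0=e_0\le e_1\le\dots\le e_J\le N$, and Lemma \ref{lem:orth} applies with $(n,e,e')=(n_j,e_j,e_{j+1})$. For $1\le j\le J$ we also have
\begin{equation}\label{eq:window}
N-e_j\le(m-1)n_{j-1}-\eta N\le\frac{(m-1)\theta^{j-1}N}\kappa=\frac{(\kappa-1)\theta^jN}\kappa .
\end{equation}
This gives $\kappa n_j\ge n_j+N-e_j$ for $1\le j<J$, while $\kappa n_0\ge N$. So \eqref{eq:enough} holds with $(n,e)=(n_j,e_j)$ for every $j<J$.

Fix $j<J$ and condition on all layers other than $G_{n_j}$. Put $\Psi=\Phi-G_{n_j}$. Apply Lemma \ref{lem:conc}, then Lemma \ref{lem:orth}(ii), and then Lemma \ref{lem:orth}(i). With probability at least $1-2^{-N}$, every $N$-admissible $\mu$ satisfies
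\begin{equation}\label{eq:step}
\cK_{e_j}(\Phi,\mu;\Lambda_j)\lesssim\cK_{e_{j+1}}(\Phi,\mu;\Lambda_{j+1})+2^{-\e_1N}.
\end{equation}
Here $\e_1>0$ is independent of $N$, because $s>\kappa\alpha_*$ and $n_j\ge\theta^JN/\kappa$. By the Borel--Cantelli lemma, almost surely \eqref{eq:step} holds for all $j<J$ and all large $N$.

At the last level we use a trivial bound. By \eqref{eq:window}, $s(N-e_J)\le s\theta^{J-1}N\le\zeta N/4$. Thus \eqref{eq:psi}, \eqref{eq:K} and \eqref{eq:adm} give
\[
\cK_{e_J}(\Phi,\mu;\Lambda_J)\lesssim\frac{2^{pN}}{\Lambda_J}\sum_{R\in\cD_{e_J}}\mu(R)^2\le N^k2^{-\zeta N+2DJ\eta N+s(N-e_J)}\le N^k2^{-\zeta N/2}.
\]
Combining this with the $J$ inequalities \eqref{eq:step} proves \eqref{eq:single} for any $\e<\min\{\e_1,\zeta/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Write $\alpha=(\alpha_1,\dots,\alpha_k)$. Let $\mathcal S(\alpha)$ be the set of Lipschitz maps $\Phi$ with the following property: for every rational $\zeta\in(0,s)$ there is a rational $\e\in(0,1)$ such that \eqref{eq:single} holds for all large $N$. By Proposition \ref{prop:single}, almost surely $\Phi_0+G\in\mathcal S(\alpha)$.

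Let $\Phi\in\mathcal S(\alpha)$, and let $\nu$ be the image under $\Phi$ of any product of $\alpha_i$-Frostman measures. By Lemma \ref{lem:discretize}, $\nu$ satisfies the hypothesis of Lemma \ref{lem:criterion} with $u=s-\zeta$. The finitely many small values of $N$ are absorbed in the constant. Letting $\zeta\to0$ gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\in\prod_i[0,d_i]$ be a rational vector satisfying \eqref{eq:balance}, and choose $m$ with $r<m<s/\alpha_*$. For each $N$, condition \eqref{eq:single} is closed under uniform convergence of $\Phi$. Hence $\mathcal S(\alpha)\cap C^r$ is a Borel subset of $C^r$.

By \eqref{eq:smooth}, $G$ is a continuous $C^r$-valued function of $(\omega_{n,z,l})$, which ranges over a compact product space. So the law of $G$ is compactly supported in $C^r$. Proposition \ref{prop:single} applies to every $\Phi_0\in C^r$, and therefore $\mathcal S(\alpha)\cap C^r$ is prevalent. The intersection $\mathcal S$ of these sets over all such rational $\alpha$ is prevalent as well.

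Let $\Phi\in\mathcal S$, and let $\alpha_i$ and $A_i$ be as in the theorem. Choose rational numbers $0<\alpha_i'<\alpha_i$ close to $\alpha_i$, taking $\alpha_i'=0$ if $\alpha_i=0$. We may assume that \eqref{eq:balance} holds for $\alpha'$. Each $A_i$ contains a compact set carrying an $\alpha_i'$-Frostman measure. The image of the product measure is carried by a compact subset of $\Delta_\Phi(A_1,\dots,A_k)$. Since $\Phi\in\mathcal S(\alpha')$, the preceding proof shows that this compact set has dimension at least $\min\{p,\sum_i\alpha_i'\}$, and has positive measure if $\sum_i\alpha_i'>p$. Letting $\alpha'\to\alpha$ finishes the proof.
\end{proof}

\section{Dimension expansion: the bivariate case}\label{sec:bivariate}

We now prove Theorem \ref{thm:example}. The function $f(x,y)=x(x+y)$ is not a special form, because $\partial_x\partial_y\log(f_x/f_y)=-2(2x+y)^{-2}\ne0$. The idea is to make the larger set absorb the fine structure of the smaller one. We use the following standard type of construction.

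\begin{lemma}\label{lem:cantor}
Let $0<t<1$. For each $q$ in an unbounded set of positive integers, put $\lambda=q^{-1/t}$. Suppose we are given sets $C_q\subset q^{-1}\Z\cap[1,2]$ and $\Gamma_{q,c}\subset[0,3]$, $c\in C_q$, such that:
\begin{itemize}
\item[(a)] for every fixed interval $I\subset[1,2]$, $\#(C_q\cap I)\ge q|I|/4$ for all large $q$;
\item[(b)] each $\Gamma_{q,c}$ consists of $q$ points at mutual distances at least $1/(4q)$.
\end{itemize}
Let $F_q$ be the union of the intervals $c+\lambda v+[0,\lambda^2]$, where $c\in C_q$ and $v\in\Gamma_{q,c}$. If $q_n$ increases sufficiently fast, then $\dim_H\big([1,2]\cap\bigcap_nF_{q_n}\big)\ge t$.
\end{lemma}

\begin{proof}
Put $\lambda_n=q_n^{-1/t}$ and $\delta_n=\lambda_n^2$, with $\delta_0=1$. We construct nested sets $E_n$, each a disjoint union of intervals of length $\delta_n$ and equal mass $w_n$. Start with $E_0=[1,2]$ and $w_0=1$.

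In the middle half of each interval of $E_{n-1}$, select $\lceil q_n\delta_{n-1}/10\rceil$ points $c\in C_{q_n}$. Keep the cluster of $q_n$ intervals attached to each of these points, and distribute the mass equally. Since $\lambda_nq_n\to0$, for large $q_n$ the new intervals are disjoint and lie in $E_{n-1}$.

Put $b_n=w_{n-1}/\delta_{n-1}$. Each cluster has mass $O(b_n/q_n)$, and $w_n\lesssim b_nq_n^{-2}=b_n\delta_n^t$. We may assume that $b_n\le\log q_n$, so that $w_n\le\delta_n^{t-o(1)}$. Let $\mu$ be the limiting measure, and let $I$ be an interval of length $\rho\in[\delta_n,\delta_{n-1}]$. Counting clusters and intervals gives
\[
\mu(I)\lesssim
\begin{cases}
b_n\rho\le\delta_{n-1}^{t-1-o(1)}\rho, & 1/q_n\le\rho\le\delta_{n-1},\\
b_n/q_n\le b_n\rho^t, & \lambda_n\le\rho\le1/q_n,\\
b_nq_n^{-2}(1+\rho q_n/\lambda_n)\le2b_n\rho^t, & \delta_n\le\rho\le\lambda_n.
\end{cases}
\]
In all three cases $\mu(I)\le\rho^{t-o(1)}$. The mass distribution principle gives the result.
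\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $Q$ be a large prime, and put $\lambda=Q^{-1/\beta}$. We apply Lemma \ref{lem:cantor} twice, along the same sequence of primes.

For $A$, take $t=\beta$ and $q=Q$. Use all points $a\in Q^{-1}\Z\cap[1,2]$, with
\[
\Gamma_a=\{ai/Q:0\le i<Q\}.
\]

For $B$, take $t=3\beta$ and $q=Q^3$, which gives the same $\lambda$. Use those $c\in Q^{-3}\Z\cap[1,2]$ for which $\operatorname{dist}(jQc,\Z)\ge1/(4Q)$ for all $1\le j<Q$, with
\[
\Gamma_c=\{cj/Q+l/Q^2:0\le j<Q,\ 0\le l<Q^2\}.
\]
The condition on $c$ makes these $Q^3$ points $1/(4Q^3)$-separated. It depends only on the residue of $Q^3c$ modulo $Q^2$. Each $j$ is invertible modulo $Q^2$, and so excludes at most $Q/2+1$ residues. At least one third of the residues remain, which verifies (a).

We obtain compact sets with $\dim_HA\ge\beta$ and $\dim_HB\ge3\beta$. For each prime $Q$ in the sequence, any $x\in A$ and $y\in B$ can be written as
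\[
x=a\Big(1+\frac{\lambda i}Q\Big)+O(\lambda^2),\qquad y=c+\lambda\Big(\frac{cj}Q+\frac l{Q^2}\Big)+O(\lambda^2).
\]
Multiplying out,
\[
x(x+y)=a\Big[a+c+\lambda\Big(\frac{c(i+j)}Q+\frac{l+2Qai}{Q^2}\Big)\Big]+O(\lambda^2).
\]
Here $a$ takes $O(Q)$ values, $c$ takes $O(Q^3)$ values, $i+j$ takes $O(Q)$ values, and the integer $l+2Qai$ takes $O(Q^2)$ values. Thus $\Delta_f(A,B)$ is covered by $O(Q^7)$ intervals of length $O(\lambda^2)$. Since $Q^7=(\lambda^2)^{-7\beta/2}$, we get $\dim_H\Delta_f(A,B)\le7\beta/2$.

For $\beta<2/7$ the image is null, while $\dim_HA+\dim_HB\ge4\beta$. Letting $\beta\uparrow2/7$ gives the last assertion.
\end{proof}

\section{Dimension expansion: polynomials in many variables}\label{sec:poly}

Iterating $x+yz$ along a ternary tree multiplies the dimension by $3/2$ and the number of variables by $3$ at each level. This gives a threshold of order $k^{-\log(3/2)/\log3}$. To reach the order $1/k$, we use a single multiplier for all the pairs at a given level.

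\begin{lemma}\label{lem:seed}
Let $0<\gamma\le2\sigma$ and $\sigma+\gamma/2<1$. Let $S_l,S_l'\subset\R$ be finitely many compact sets of dimension greater than $\sigma$, and let $\Theta\subset\R$ have dimension greater than $\gamma$. Then there is $\theta\in\Theta$ such that $\dim_H(S_l+\theta S_l')>\sigma+\gamma/2$ for every $l$.
\end{lemma}

\begin{proof}
We have $\dim_H(S_l\times S_l')>2\sigma\ge\sigma+\gamma/2$. Choose $u$ slightly larger than $\sigma+\gamma/2$, so that $u\le\min\{\dim_H(S_l\times S_l'),1\}$ for all $l$ and $2u-2\sigma<\dim_H\Theta$. By Theorem \ref{thm:RW}, the set of $\theta$ for which $\dim_H(S_l+\theta S_l')<u$ for some $l$ has dimension at most $2u-2\sigma$. It therefore cannot contain $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We may assume that all sets are compact. Define
\[
w(z_1,\dots,z_7)=(z_1+z_2z_3)+z_7(z_4+z_5z_6).
\]
Let $0<\sigma<1/2$. Lemma \ref{lem:seed} shows that $z_1+z_2z_3$ maps sets of dimension greater than $\sigma$ onto a set of dimension greater than $3\sigma/2$. A second application shows that $w$ maps sets of dimension greater than $\sigma$ onto a set of dimension greater than $2\sigma$.

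Put $P_0=x_1+x_2x_3$ and $k_0=3$. Given $P_L$ in $k_L$ variables, define
\[
P_{L+1}(x,y,z)=P_L\big(x_1+w(z)y_1,\ \dots,\ x_{k_L}+w(z)y_{k_L}\big).
\]
Then $k_{L+1}=2k_L+7$, so $k_L=10\cdot2^L-7$.

We claim that the image under $P_L$ has positive measure whenever all the sets have dimension greater than $\frac232^{-L}$. For $L=0$ this is a case of the theorem of Koh, T. Pham and Shen \cite{KPS}, which is the quadratic case of Theorem \ref{thm:pham}, valid for sets in $\R$.

Assume the claim for $L$, and let the sets for $P_{L+1}$ have dimension greater than $\sigma=\frac232^{-L-1}$. The values of $w$ form a set $\Theta$ of dimension greater than $2\sigma$. By Lemma \ref{lem:seed} with $\gamma=2\sigma$, we can fix $z$ so that each argument $x_l+w(z)y_l$ ranges over a compact set of dimension greater than $2\sigma$. With $z$ fixed, these arguments vary independently. The claim for $L$ now gives the claim for $L+1$.

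Finally, given $k\ge3$, choose the largest $L$ with $k_L\le k$, and let $P$ be $P_L$ plus the sum of the remaining variables. Since $k<k_{L+1}<20\cdot2^L$, we have $\frac232^{-L}<\frac{40}{3k}<\frac{14}k$.
\end{proof}

\section{Final comments}\label{sec:final}

Theorem \ref{thm:main} concerns almost every map of finite smoothness, and it does not produce an explicit example. The restriction $r<k$ marks the point where the random parameters seen by a product set stop outnumbering the points of a factor. We do not know whether it is necessary. In particular, we have not shown that any $C^\infty$ or analytic function has threshold exactly $1/k$. For those classes, Theorem \ref{thm:poly} gives the correct order of magnitude only.

We have also not determined the best threshold valid for \emph{all} nonspecial bivariate analytic functions. Theorem \ref{thm:example} shows that, measured by the sum of the dimensions, it is at least $8/7$. It is thus strictly larger than the value $1$ attained by almost every $C^1$ function. The construction uses sets of unequal dimension and the fact that $f_x/f_y$ is affine in $y$. It would be interesting to know whether a generic analytic function admits any obstruction of this kind.

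\end{document}
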